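\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sites}{\mathcal{F}}
\newcommand{\sopt}{\textnormal{\textsc{SampleOpt}}}
\newcommand{\slp}{\textnormal{\textsc{SampleLP}}}

\title{Tight Bounds for Online Facility Location with a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online metric facility location with arbitrary opening costs when the demand points are drawn independently from probability distributions. No online algorithm is better than $3$-competitive for this problem, even if the distributions are identical and known. The best upper bounds that follow from previous work are $4.27$ for identical distributions, and $8.54$ for different distributions and an adversarial arrival order.

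We close both gaps and show that the optimal competitive ratio is exactly $3$. It is attained by a deterministic algorithm that sees only one sample from each distribution, and it holds for every arrival order. The guarantee extends to batches of arbitrarily correlated demand points. When assignment costs are $p$th powers of distances, the same algorithm attains the optimal ratio $3^p$. We also give a polynomial-time version that is $3.464$-competitive. Finally, we answer a question of Kaplan, Naori and Raz by showing that with uniform opening costs, the ratio $2$ cannot be achieved in the i.i.d.\ model.
\end{abstract}

\section{Introduction}\label{sec:intro}

In online metric facility location, demand points appear one after another in a metric space, and each must be connected to an open facility as soon as it appears. Facilities can be opened at any time at given sites, each with its own opening cost, and no decision can be undone. An algorithm pays for the facilities that it opens and for the distance between each demand point and its facility.

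Meyerson~\cite{Mey01} introduced the problem, and Fotakis~\cite{Fot08} showed that its worst-case competitive ratio is $\Theta(\log n/\log\log n)$. Randomness in the input brings the ratio down to a constant, and a sequence of works has tried to determine this constant. In the \emph{uniform setting}, where every point is a site and all costs are equal, Kaplan, Naori and Raz~\cite{KNR23} placed the random-order ratio between $2$ and $3$. For arbitrary costs, Meyerson's bound of $33$ stood until Peng and Tang~\cite{PT26} lowered it to $4.2674$ (for a known number of demand points) and proved a lower bound of $3$.

Both lower bounds come from the i.i.d.\ model, in which the demand points are independent draws from a distribution that the algorithm knows. Even in this model, neither was known to be tight. Kaplan, Naori and Raz end their paper by asking whether theirs is.

Less is known when the distributions differ. In the \emph{single-sample} (prophet) model, each demand point has its own unknown distribution, the algorithm sees one sample from each distribution in advance, and an adversary chooses the arrival order. Gupta, Kehne and Levin~\cite{GKL24} reduced this model to the random-order model at the price of a factor of $2$. This gives a ratio of $6$ in the uniform setting and, together with~\cite{PT26}, a ratio of $8.54$ for arbitrary costs.

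In this paper we determine the optimal competitive ratio for arbitrary opening costs in both the i.i.d.\ model and the single-sample model.

\subsection{Our Contribution}

Our main result is that the optimal ratio in both models is exactly $3$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}). Thus one sample per distribution and an adversarial order allow the same guarantee as full knowledge of identical distributions.

The algorithm, which we call $\sopt$, opens an optimal solution for the sample and then serves each demand point in the cheapest way available. The difficulty in analyzing it is that the optimal solution may overfit. It may pay for facilities that are close to the sample points and to nothing else, and it may change completely when one sample point changes.

Our analysis is a leave-one-out argument that tolerates both effects. We exchange each demand point with its sample, and then charge the resulting costs to the clusters of the optimal solution \emph{for the sample}. All we need is one inequality, which holds for every optimal solution and every subset of its input. The online phase then costs at most twice the opening cost plus three times the assignment cost of the sample solution. Opening that solution adds its opening cost once more, and the two coefficients meet at $3$.

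Computing an optimal solution is NP-hard. We show that the argument can be run with LP duals instead, which gives a polynomial-time $3.464$-competitive algorithm (Theorem~\ref{thm:lp}). This also improves on both previous bounds for arbitrary costs.

We then turn to the question of~\cite{KNR23} and answer it negatively. In the uniform setting, every algorithm in the i.i.d.\ model has ratio greater than $2.00007$ (Theorem~\ref{thm:uniform}). So the lower bound of $3$ is tight in the model in which it is proved, while the lower bound of $2$ is not.

Finally, we allow each distribution to produce a whole batch of demand points, with any correlation inside the batch, and we allow assignment costs of the form $d^p$ for $p\ge1$. The optimal ratio is then exactly $3^p$ (Theorem~\ref{thm:batch}). In particular, it is $9$ for squared distances.

Our upper bounds need the sample. We do not close the gaps in the random-order model; see Section~\ref{sec:discussion}.

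\subsection{Additional Related Work}

Solving a sampled instance and augmenting the solution on demand is a well-known scheme. It is the boosted sampling method of Gupta, P\'al, Ravi and Sinha~\cite{GPRS04}, and Garg, Gupta, Leonardi and Sankowski~\cite{GGLS08} used it to obtain constant ratios in the i.i.d.\ model for several problems, including facility location. These works rely on strict cost shares, and our Lemma~\ref{lem:cluster} can be read as a strictness property of exact optimal solutions. Gupta, Kehne and Levin~\cite{GKL24} instead run a random-order algorithm on the sample, and compare each demand point with the sample from the same distribution. We use this comparison as well. What is new here is the charging argument that gives the optimal constant for arbitrary costs.

For maximization problems, single-sample prophet inequalities were introduced by Azar, Kleinberg and Weinberg~\cite{AKW14}. Rubinstein, Wang and Weinberg~\cite{RWW20} proved that for selecting one item, one sample gives the same ratio as full knowledge. Our main result is a statement of this kind for facility location.

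In a related model~\cite{KNR20}, a random part of an adversarial input is revealed in advance. Facility location was studied in this model by Argue et al.~\cite{AFGS22} and by Hebbar et al.~\cite{HKLNP26}, who determined the dependence on the sampling rate up to a constant factor. Our bound of $3$ applies there when half of the input is revealed.

In the random-order model with a known number of demand points, Huang and Jiang~\cite{HJ26} obtained a ratio below $2.42$ in the uniform setting. Grandoni, Leonardi and Russo~\cite{GLR26} showed that if adversarial batches arrive in random order, with no sample, then the optimal ratio can be $\Theta(\sqrt{\log n})$.

We borrow two offline tools. Lemma~\ref{lem:stable} is the inequality that the ``add'' move gives in local search~\cite{KPR00,AGKMMP04}. The rounding in Section~\ref{sec:lp} is that of Chudak and Shmoys~\cite{CS03}, applied to a scaled solution as in~\cite{BA10}.

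\subsection{Organization of the paper}

Section~\ref{sec:def} defines the problem and the models. Section~\ref{sec:main} analyzes $\sopt$, and Section~\ref{sec:lp} gives the polynomial-time version. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:batch} treats batches and powers of distances, and Section~\ref{sec:discussion} lists open questions.

\section{Problem Definition}\label{sec:def}

We are given a metric space $(M,d)$, a finite nonempty set of sites $\sites\subseteq M$, and an opening cost $f_c\ge 0$ for each $c\in\sites$. For $F\subseteq\sites$, let $f(F)=\sum_{c\in F}f_c$ and $d(u,F)=\min_{c\in F}d(u,c)$, where $d(u,\emptyset)=\infty$. For a finite multiset $A$ of points, let
\[
\cost(F,A)=f(F)+\sum_{u\in A}d(u,F),\qquad \OPT(A)=\min_{F\subseteq\sites}\cost(F,A).
\]
A solution assigns each point to its nearest facility. The points assigned to $c$ form a \emph{cluster} with \emph{center} $c$. All ties are broken by fixed rules, and subsets of multisets are taken with multiplicity.

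In the online problem, the demand points $V=(v_1,\dots,v_n)$ are revealed one per round. In each round the algorithm may open facilities, and it then assigns the new point to an open facility. Its \emph{service cost} in the round is the cost of these openings plus the assignment distance. We write $\ALG$ for its total cost, including any facilities opened before the first round. An algorithm is \emph{$\rho$-competitive} if $\E{\ALG}\le\rho\cdot\E{\OPT(V)}$ on every instance.

In the \emph{i.i.d.\ model}, the algorithm knows $n$ and a distribution $\mathcal D$ over $M$. The points $v_1,\dots,v_n$ are independent draws from $\mathcal D$, and they arrive in this order.

In the \emph{single-sample model}, there are unknown distributions $\mathcal D_1,\dots,\mathcal D_n$. The points $s_j$ and $v_j$ are drawn from $\mathcal D_j$, and all $2n$ draws are independent. The algorithm receives the sample $S=(s_1,\dots,s_n)$ in advance. The points of $V$ arrive in an order chosen by an adversary who sees $S$, $V$ and the algorithm's coins. An algorithm in the i.i.d.\ model can draw its own sample, so upper bounds in the single-sample model apply to the i.i.d.\ model too.

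Our upper bounds use only the following consequence of independence:
\begin{equation}\label{eq:swap}
\text{for every $j$, exchanging $s_j$ and $v_j$ does not change the distribution of $(S,V)$.}
\end{equation}
Applying~\eqref{eq:swap} to all indices gives $\E{\OPT(S)}=\E{\OPT(V)}$. Property~\eqref{eq:swap} also holds when $(S,V)$ is a uniformly random permutation of $2n$ points chosen by an adversary.

\section{\texorpdfstring{$\sopt$}{SampleOpt} is \texorpdfstring{$3$}{3}-Competitive}\label{sec:main}

Algorithm~\ref{alg:main} is parameterized by a rule $\Phi$, possibly randomized, that maps the sample to a set of sites. $\sopt$ is the deterministic algorithm in which $\Phi(S)$ is an optimal solution for $S$.

\begin{algorithm}[ht]
\caption{Sample and augment with a rule $\Phi$}\label{alg:main}
$F\leftarrow\Phi(S)$, and open all the sites in $F$\;
\For{each demand point $v$, upon its arrival}{
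  Let $c\in\sites$ minimize $f_c+d(v,c)$\;
  \If{$f_c+d(v,c)<d(v,F)$}{Open $c$ and set $F\leftarrow F\cup\{c\}$\;}
  Assign $v$ to its nearest facility in $F$\;
}
\end{algorithm}

We first prove two lemmas that hold for every $\Phi$. Let
\[
a(v,F)=\min\Big\{d(v,F),\ \min_{c\in\sites}\big(f_c+d(v,c)\big)\Big\}
\]
be the least cost of serving $v$ when $F$ is already open.

\begin{lemma}\label{lem:order}
For every arrival order, $\ALG\le f(\Phi(S))+\sum_{j=1}^n a(v_j,\Phi(S))$.
\end{lemma}

\begin{proof}
If $F$ is open when $v_j$ arrives, then the service cost is at most $a(v_j,F)$. Since $F\supseteq\Phi(S)$, this is at most $a(v_j,\Phi(S))$.
\end{proof}

The right-hand side does not depend on the order, so the adversary plays no further role. Let $S^{(j)}$ be the sample with $s_j$ replaced by $v_j$. Define the \emph{leave-one-out cost} of $s_j$ by
\[
L_j=\mathrm{E}_{\Phi}\big[a\big(s_j,\Phi(S^{(j)})\big)\big].
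\]
Here the expectation is only over the coins of $\Phi$, so $L_j$ is a function of $(S,V)$.

\begin{lemma}\label{lem:swap}
$\E{\ALG}\le\E{f(\Phi(S))+\sum_{j=1}^n L_j}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:swap}, the pairs $(v_j,S)$ and $(s_j,S^{(j)})$ have the same distribution. Hence $\E{a(v_j,\Phi(S))}=\E{L_j}$ for every $j$. Now take expectations in Lemma~\ref{lem:order}.
\end{proof}

We explain informally how we bound $\sum_j L_j$. All the points that need service now belong to $S$, so we can group them by the clusters of the solution that the algorithm actually buys. However, each $s_j$ is served by a different solution $\Phi(S^{(j)})$, which was computed without it. These solutions need not share a single facility with $\Phi(S)$.

What we do know is that $\Phi(S^{(j)})$ was computed for an input that contains all the other points of the cluster of $s_j$. It could have opened the center of that cluster, so it must serve these points well on average. We route $s_j$ to the center, from there to a random other point of the cluster, and from there to that point's facility. Summed over the cluster, each of the three legs contributes one copy of the assignment cost. The last leg also contributes at most two copies of the opening cost.

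Formally, call $F\subseteq\sites$ \emph{stable} for a multiset $A$ if
\begin{equation}\label{eq:stable}
\sum_{u\in T}d(u,F)\le f_c+\sum_{u\in T}d(u,c)\qquad\text{for all } T\subseteq A \text{ and } c\in\sites.
\end{equation}

\begin{lemma}\label{lem:stable}
If $\cost(F\cup\{c\},A)\ge\cost(F,A)$ for every site $c$, then $F$ is stable for $A$. In particular, every optimal solution for $A$ is stable for $A$.
\end{lemma}

\begin{proof}
If~\eqref{eq:stable} fails for $T$ and $c$, then opening $c$ and reassigning $T$ to it strictly decreases the cost.
\end{proof}

The next lemma is the heart of the analysis. It holds for every outcome of $(S,V)$.

\begin{lemma}\label{lem:cluster}
Suppose that $\Phi$ is deterministic and always returns a set that is stable for its input. Then for every site $c$ and every nonempty $J\subseteq[n]$,
\[
\sum_{j\in J}L_j\le 2f_c+3\sum_{j\in J}d(s_j,c).
\]
\end{lemma}

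\begin{proof}
Let $k=|J|$, $d_j=d(s_j,c)$ and $D=\sum_{j\in J}d_j$. By the definition of $a$ we have $L_j\le f_c+d_j$, which settles the case $k=1$.

Let $k\ge2$, fix $j\in J$, and write $F^{(j)}=\Phi(S^{(j)})$. For every $i\in J\setminus\{j\}$, the triangle inequality gives
\begin{equation}\label{eq:route}
L_j\le d(s_j,F^{(j)})\le d_j+d_i+d(s_i,F^{(j)}).
\end{equation}
The points $s_i$ with $i\in J\setminus\{j\}$ all belong to $S^{(j)}$. Hence, by~\eqref{eq:stable},
\[
\sum_{i\in J\setminus\{j\}}d(s_i,F^{(j)})\le f_c+D-d_j.
\]
Averaging~\eqref{eq:route} over the $k-1$ choices of $i$, we get
\[
L_j\le d_j+\frac{2(D-d_j)+f_c}{k-1}.
\]
Since $\sum_{j\in J}(D-d_j)=(k-1)D$, summing over $j$ yields
\[
\sum_{j\in J}L_j\le 3D+\frac{k}{k-1}f_c\le 3D+2f_c.\qedhere
\]
\end{proof}

We can now derive the competitive ratio.

\begin{theorem}\label{thm:main}
For arbitrary sites and opening costs, $\sopt$ is $3$-competitive in the single-sample model. More generally, it is $3$-competitive whenever~\eqref{eq:swap} holds.
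\end{theorem}

\begin{proof}
Fix $(S,V)$ and let $F^*=\Phi(S)$. The nonempty clusters of $F^*$ partition the index set $[n]$. By Lemma~\ref{lem:stable}, we can apply Lemma~\ref{lem:cluster} to each cluster and its center. Summing over the clusters gives
\[
f(F^*)+\sum_{j=1}^nL_j\le f(F^*)+2f(F^*)+3\sum_{j=1}^n d(s_j,F^*)=3\,\cost(F^*,S)=3\,\OPT(S).
\]
By Lemma~\ref{lem:swap}, $\E{\ALG}\le3\,\E{\OPT(S)}=3\,\E{\OPT(V)}$.
\end{proof}

Apart from stability, optimality is used only in the last equality of the display. Any solution can be made stable by adding sites as long as this lowers its cost. So an offline $\beta$-approximation gives a ratio of $3\beta$. In particular, the ratio $3+\varepsilon$ is achievable in polynomial time in every class of metrics for which the offline problem has an approximation scheme.

\section{A Polynomial-Time Algorithm}\label{sec:lp}

In general metrics, one cannot expect an offline factor $\beta$ below $1.463$~\cite{GK99}, so the bound $3\beta$ exceeds $4.38$. In this section we lose the offline factor only on the initial openings and on the last of the three legs. We do so by replacing~\eqref{eq:stable} with dual feasibility.

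For a sample $S$, consider the standard relaxation
\[
\min\Big\{\sum_{c}f_cy_c+\sum_{c,i}d(s_i,c)\,x_{ci}\ :\ \sum_c x_{ci}=1 \text{ for all } i,\quad 0\le x_{ci}\le y_c \text{ for all } c,i\Big\}.
\]
Its value is at most $\OPT(S)$. The dual program maximizes $\sum_i\alpha_i$ subject to
\begin{equation}\label{eq:dual}
\sum_{i}\max\{\alpha_i-d(s_i,c),0\}\le f_c\qquad\text{for all } c\in\sites.
\end{equation}
Let $(x,y)$ and $\alpha$ be optimal solutions, and let $B_i=\{c\in\sites: d(s_i,c)\le\alpha_i\}$. By complementary slackness, $x_{ci}>0$ implies $c\in B_i$. Therefore $\sum_{c\in B_i}x_{ci}=1$ and $\sum_{c\in B_i}y_c\ge1$.

Fix a parameter $\gamma\ge\ln4$, and let $\delta=e^{-\gamma}\le1/4$. We call Algorithm~\ref{alg:main} with the following rule $\slp$. All the random choices of the rule are independent.

\begin{algorithm}[ht]
\caption{The rule $\Phi$ of $\slp$}\label{alg:lp}
Compute $(x,y)$ and $\alpha$; set $F\leftarrow\emptyset$, $K\leftarrow\emptyset$, and $z_c\leftarrow0$ for all $c$\;
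\For{each $i\in[n]$, in nondecreasing order of $\alpha_i$}{
  \If{$B_i\cap B_{i'}=\emptyset$ for all $i'\in K$}{
    Add $i$ to $K$, and set $z_c\leftarrow x_{ci}$ for all $c\in B_i$\;
    Add to $F$ exactly one site of $B_i$, choosing $c$ with probability $z_c$\;
  }
}
Add each site $c$ to $F$ with probability $\min\{\gamma y_c-z_c,1\}$\;
\Return $F$\;
\end{algorithm}

The properties of this rounding are standard~\cite{CS03}. We prove the ones that we need.

\begin{lemma}\label{lem:round}
For a fixed sample, the output $F$ of Algorithm~\ref{alg:lp} satisfies $\E{f(F)}\le\gamma\sum_cf_cy_c$. Moreover, for every $i$ we have $\Pr[d(s_i,F)>\alpha_i]\le\delta$, and $d(s_i,F)\le3\alpha_i$ always.
\end{lemma}

\begin{proof}
Each site $c$ is added with probability at most $z_c+(\gamma y_c-z_c)=\gamma y_c$, which gives the first claim.

The sets $B_{i'}$ with $i'\in K$ are disjoint, and $z$ vanishes outside their union. So the probability that $F$ misses $B_i$ is
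\[
\prod_{i'\in K}\Big(1-\sum_{c\in B_i\cap B_{i'}}z_c\Big)\prod_{c\in B_i}\max\{1-\gamma y_c+z_c,0\}
\le\exp\Big(-\gamma\sum_{c\in B_i}y_c\Big)\le\delta.
\]

Finally, there is an index $i'\in K$, possibly $i$ itself, with $\alpha_{i'}\le\alpha_i$ and $B_i\cap B_{i'}\neq\emptyset$. Since $F$ contains a site of $B_{i'}$, we have $d(s_i,F)\le\alpha_i+2\alpha_{i'}\le3\alpha_i$.
\end{proof}

Next is the analogue of Lemma~\ref{lem:cluster}. The coefficient of $f_c$ remains $2$ because in a small cluster a point can afford to open the center when the rounding fails.

\begin{lemma}\label{lem:clusterlp}
For $\slp$, for every outcome of $(S,V)$, every site $c$ and every nonempty $J\subseteq[n]$,
\[
\sum_{j\in J}L_j\le2f_c+(3+2\delta)\sum_{j\in J}d(s_j,c).
\]
\end{lemma}

\begin{proof}
Define $k$, $d_j$, $D$ and $F^{(j)}$ as in the proof of Lemma~\ref{lem:cluster}. The case $k=1$ is unchanged, so let $k\ge2$. Let $\alpha^{(j)}$ be the dual solution computed for $S^{(j)}$. By~\eqref{eq:dual}, $\sum_{i\in J\setminus\{j\}}\alpha_i^{(j)}\le f_c+D-d_j$. Therefore
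\begin{equation}\label{eq:averages}
\sum_{j\in J}\frac1{k-1}\sum_{i\in J\setminus\{j\}}d_i=D,
\qquad
\sum_{j\in J}\frac1{k-1}\sum_{i\in J\setminus\{j\}}\alpha^{(j)}_i\le D+\frac{k}{k-1}f_c.
\end{equation}
For distinct $i,j\in J$, the definition of $a$ and the triangle inequality give
\begin{equation}\label{eq:two}
a(s_j,F^{(j)})\le d_j+\min\big\{f_c,\ d_i+d(s_i,F^{(j)})\big\}.
\end{equation}

Suppose first that $k\ge4$. By Lemma~\ref{lem:round}, the expectation of $d(s_i,F^{(j)})$ is at most $(1+2\delta)\alpha_i^{(j)}$. Hence $L_j\le d_j+d_i+(1+2\delta)\alpha^{(j)}_i$. We average over $i$, sum over $j$ and use~\eqref{eq:averages} to get
\[
\sum_{j\in J}L_j\le(3+2\delta)D+(1+2\delta)\frac{k}{k-1}f_c.
\]
The coefficient of $f_c$ is at most $\frac32\cdot\frac43=2$.

Now let $k\in\{2,3\}$, and put $r=\min\{f_c,d_i+\alpha_i^{(j)}\}$. The minimum in~\eqref{eq:two} is always at most $f_c$, and by Lemma~\ref{lem:round} it exceeds $r$ with probability at most $\delta$. Thus
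\[
L_j\le d_j+r+\delta(f_c-r)\le d_j+(1-\delta)\big(d_i+\alpha_i^{(j)}\big)+\delta f_c.
\]
Averaging and summing as before,
\[
\sum_{j\in J}L_j\le3D+\Big((1-\delta)\frac{k}{k-1}+\delta k\Big)f_c.
\]
The coefficient of $f_c$ is $2$ for $k=2$, and $\frac32(1+\delta)<2$ for $k=3$.
\end{proof}

\begin{theorem}\label{thm:lp}
$\slp$ is $\max\{2+\gamma,\,3+2e^{-\gamma}\}$-competitive in the single-sample model. For $\gamma=1.464$, it is a polynomial-time $3.464$-competitive algorithm.
\end{theorem}

\begin{proof}
Fix $(S,V)$, and let $(x,y)$ be the solution computed for $S$. We split it into fractional clusters. For a site $c$ and $t\in[0,y_c)$, let $J_{c,t}=\{j:x_{cj}>t\}$. An index $j$ belongs to $J_{c,t}$ for a set of values $t$ of measure $x_{cj}$, and $\sum_cx_{cj}=1$. Hence, by Lemma~\ref{lem:clusterlp},
\[
\sum_{j=1}^nL_j=\sum_c\int_0^{y_c}\sum_{j\in J_{c,t}}L_j\,dt
\le2\sum_cf_cy_c+(3+2\delta)\sum_{c,j}d(s_j,c)\,x_{cj}.
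\]
Adding the opening cost from Lemma~\ref{lem:round} gives a total of at most $\max\{2+\gamma,3+2\delta\}\cdot\OPT(S)$. The first claim now follows from Lemma~\ref{lem:swap} and $\E{\OPT(S)}=\E{\OPT(V)}$. For the second, note that $1.464>\ln 4$ and $e^{-1.464}<0.232$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All the bounds in this section are in the i.i.d.\ model and apply to randomized algorithms. With Section~\ref{sec:batch} in mind, we let the cost of assigning $v$ to $c$ be $d(v,c)^p$ for a fixed $p\ge1$. The problem studied so far is the case $p=1$.

The following lemma abstracts the accounting used in~\cite{KNR23}. It says that if no facility can recover its opening cost in expectation, then an algorithm gains nothing over paying the largest assignment cost in every round.

\begin{lemma}\label{lem:saving}
Suppose that $\mathcal D$ has a finite support $X$, and that $g_c(x):=\Delta-d(x,c)^p\ge0$ for all $x\in X$ and $c\in\sites$. If
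\begin{equation}\label{eq:saving}
\max_{x\in X}g_c(x)+(n-1)\,\mathrm{E}_{v\sim\mathcal D}[g_c(v)]\le f_c\qquad\text{for all } c\in\sites,
\end{equation}
then every online algorithm has $\E{\ALG}\ge n\Delta$.
\end{lemma}

\begin{proof}
Let $T_c$ be the round in which $c$ is opened. We set $T_c=1$ if it is opened in advance, and $T_c=\infty$ if it is never opened. The assignment cost of $v_\ell$ is at least $\Delta-\sum_{c:T_c\le\ell}g_c(v_\ell)$. Hence
\[
\ALG\ge n\Delta+\sum_{c:T_c\le n}\Big(f_c-\sum_{\ell=T_c}^ng_c(v_\ell)\Big).
\]
The event $\{T_c=t\}$ is independent of $v_{t+1},\dots,v_n$. Conditioned on it, the term of $c$ has nonnegative expectation by~\eqref{eq:saving}.
\end{proof}

For $p=1$, the next theorem is due to Peng and Tang~\cite{PT26}. Like the bound in~\cite{KNR23}, it uses a site for every possible set of demand points. We include a proof to make the tightness of our results self-contained.

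\begin{theorem}\label{thm:lower}
In the i.i.d.\ model with prescribed sites, no online algorithm has a competitive ratio smaller than $3^p$.
\end{theorem}

\begin{proof}
Let $X$ be a set of $m\ge3^pn^2$ points, and let $\mathcal D$ be uniform on $X$. For every $I\subseteq X$ of size $n$, add a site $h_I$ with opening cost $3^p$. There are no other sites. For $x\in X$, let $d(x,h_I)=1$ if $x\in I$, and $d(x,h_I)=3$ otherwise. All other pairs of distinct points are at distance $2$. This is a metric, since two steps of length $1$ lead from $X$ back to $X$, or from a site to a site.

For $\Delta=3^p$, the left-hand side of~\eqref{eq:saving} is at most $(3^p-1)(1+n^2/m)\le3^p$. So $\E{\ALG}\ge3^pn$. Some set $I$ contains all the demand points, and thus $\OPT(V)\le3^p+n$. The ratio of these bounds tends to $3^p$ as $n\to\infty$.
\end{proof}

The bound is unchanged if every point must be a site: give the points of $X$ the opening cost $3^pn$, and~\eqref{eq:saving} still holds. Together with Theorem~\ref{thm:main}, we obtain the following.

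\begin{corollary}\label{cor:tight}
The optimal competitive ratio of online metric facility location with arbitrary opening costs is exactly $3$, both in the i.i.d.\ model and in the single-sample model.
\end{corollary}

We now turn to the uniform setting, with $p=1$. The idea is to divide the possible demand points into small groups. Each group receives too few demand points in expectation to justify a facility of its own. By chance, however, a constant fraction of the groups receive enough of them, and only the offline solution can profit from this.

\begin{theorem}\label{thm:uniform}
In the uniform setting, every online algorithm in the i.i.d.\ model has a competitive ratio of at least
\[
\frac{4}{2-1/(7!\,e)}>2.00007.
\]
\end{theorem}

\begin{proof}
Let $X$ be the disjoint union of $n$ groups $X_1,\dots,X_n$, each of $n$ points, and let $\mathcal D$ be uniform on $X$. Add a center $z_i$ for each group $X_i$, and a point $h_I$ for each $I\subseteq X$ of size $n$. Every point is a site with opening cost $6$. The distances are
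\begin{align*}
d(x,z_i)&=1\quad\text{for }x\in X_i, & d(x,x')&=2\quad\text{for distinct }x,x'\in X_i,\\
d(x,h_I)&=2\quad\text{for }x\in I, & d(z_i,h_I)&=3\quad\text{for all }i\text{ and }I,
\end{align*}
and all other pairs of distinct points are at distance $4$. A violation of the triangle inequality would require a two-step path of length at most $3$. Up to reversal, these paths are $(x,z_i,x')$, $(z_i,x,x')$ and $(z_i,x,h_I)$, with $x,x'\in X_i$ and, in the last case, $x\in I$. Their lengths are $2$, $3$ and $3$, and their endpoints are at distances $2$, $1$ and $3$. So $d$ is a metric.

We apply Lemma~\ref{lem:saving} with $\Delta=4$. For a point of $X$, a center $z_i$ and a point $h_I$, the left-hand side of~\eqref{eq:saving} equals, respectively,
\[
4+(n-1)\frac{2n+2}{n^2},\qquad 3+(n-1)\frac3n,\qquad 2+(n-1)\frac2n.
\]
Each of these is at most $6$, so $\E{\ALG}\ge4n$.

Let $N_i$ be the number of demand points in $X_i$. An offline solution can open one point $h_I$ at distance $2$ from all the demand points, and also open $z_i$ whenever $N_i\ge7$. Each such center saves $N_i-6\ge1$. Therefore
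\[
\E{\OPT(V)}\le6+2n-n\Pr[N_1\ge7].
\]
Since $N_1$ is binomial with parameters $n$ and $1/n$, the probability $\Pr[N_1=7]$ tends to $1/(7!\,e)$. The theorem follows by letting $n\to\infty$.
\end{proof}

\section{Correlated Demands and Powers of Distances}\label{sec:batch}

We now extend the single-sample model in two ways. First, each $\mathcal D_j$ is a distribution over \emph{batches}, that is, finite and possibly empty multisets of points. Thus $s_j$ and $v_j$ are batches, and a batch is revealed in a single round. This covers integer-weighted demand points, demand points that appear only with some probability, and arbitrary correlation within a batch. Second, assigning $u$ to $c$ costs $d(u,c)^p$, for a fixed $p\ge1$. We write $\OPT(S)$ and $\OPT(V)$ for the optimal costs of the unions of the batches.

$\sopt$ again opens an optimal solution $\Phi(S)$ for the sample. When a batch $B$ arrives and $F$ is open, it serves $B$ in the cheapest way, at cost
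\[
a(B,F)=\min_{G\subseteq\sites}\Big\{f(G)+\sum_{u\in B}d(u,F\cup G)^p\Big\}.
\]
Lemmas~\ref{lem:order}, \ref{lem:swap} and~\ref{lem:stable} hold with the same proofs, with $d^p$ in place of $d$.

Lemma~\ref{lem:cluster} needs a new argument, since leaving out one batch may remove most of a cluster. We let the batch with the largest share of the cluster open the center. The other batches can then be routed as before.

\begin{theorem}\label{thm:batch}
For every $p\ge1$, $\sopt$ is $3^p$-competitive in the single-sample model with batches. No online algorithm has a smaller competitive ratio.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, fix $(S,V)$, and write $F^*=\Phi(S)$ and $F^{(j)}=\Phi(S^{(j)})$. The \emph{owner} of a nonempty cluster of $F^*$ is an index $j$ whose batch $s_j$ contributes the most points to it, with ties broken arbitrarily. Let $G_j$ be the set of centers of the clusters owned by $j$. Then
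\begin{equation}\label{eq:batch}
\sum_{j=1}^nL_j\le\sum_{j=1}^n\Big(f(G_j)+\sum_{u\in s_j}d(u,F^{(j)}\cup G_j)^p\Big).
\end{equation}

We bound the contribution of each cluster to the right-hand side. Fix a nonempty cluster $C$ with center $c$ and owner $o$. Let $C_j$ be the part of $C$ that comes from $s_j$, and let $k_j=|C_j|$ and $D_j=\sum_{u\in C_j}d(u,c)^p$. Put $k=\sum_jk_j$ and $D=\sum_jD_j$. The owner contributes at most $f_c+D_o$.

Consider $j\ne o$ with $k_j>0$. The multiset $C\setminus C_j$ is nonempty and is contained in $S^{(j)}$. By stability,
\[
\sum_{w\in C\setminus C_j}d(w,F^{(j)})^p\le f_c+D.
\]
For $u\in C_j$ and $w\in C\setminus C_j$, the triangle inequality and the convexity of $t\mapsto t^p$ give
\[
d(u,F^{(j)})^p\le3^{p-1}\big(d(u,c)^p+d(w,c)^p+d(w,F^{(j)})^p\big).
\]
Averaging over $w$ and summing over $u$, we get
\[
\sum_{u\in C_j}d(u,F^{(j)})^p\le3^{p-1}\Big(D_j+\frac{k_j}{k-k_j}(2D+f_c)\Big).
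\]
Since $k_j\le k_o$, we have $k-k_j\ge k-k_o=\sum_{i\ne o}k_i>0$. So the fractions $k_j/(k-k_j)$ of these indices $j$ sum to at most $1$. The total contribution of $C$ to~\eqref{eq:batch} is therefore at most
\[
f_c+D_o+3^{p-1}\big(D-D_o+2D+f_c\big)\le(1+3^{p-1})f_c+3^pD.
\]

We sum over the clusters and add $f(F^*)$. Since $2+3^{p-1}\le3^p$, we obtain $f(F^*)+\sum_jL_j\le3^p\,\OPT(S)$. Lemma~\ref{lem:swap} and $\E{\OPT(S)}=\E{\OPT(V)}$ complete the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

We showed that with arbitrary opening costs and independent demand points, the optimal competitive ratio of online facility location is $3$. One sample from each distribution suffices to attain it, whatever the arrival order.

The main question that we leave open is whether a random arrival order can replace the sample. The natural attempt is to solve the problem again on longer and longer prefixes of the input. This may pay for the same cluster each time the prefix doubles, and we do not know how to avoid that loss while keeping the factor $3$. Peng and Tang~\cite{PT26} showed that instances with a single optimal center cannot give a lower bound above $3$. Theorem~\ref{thm:main} adds that no known distribution of independent demand points can give one, however many centers the optimal solution has.

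Two other gaps remain. We do not know whether the ratio $3$ can be attained in polynomial time in general metrics. In the uniform setting, the optimal ratio in the i.i.d.\ model lies between $2.00007$ and the bound of $2.42$ from~\cite{HJ26}. We made no attempt to optimize the constant in Theorem~\ref{thm:uniform}.

\end{document}
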